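\documentclass[]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\oD}{\overline{\mathcal{C}^*}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Span}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\title{On the entropy and curvature of convex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X. Nie showed that the entropy $\delta$ of the Hilbert metric on a closed convex projective manifold can be arbitrarily small. We prove that, in every dimension, $\delta^2$ is at least a constant times the mean norm of the curvature of the Blaschke metric. The exponent is optimal. The reason is that the convex set looks like a simplex from all points outside a proportion $O(\delta^2)$ of the volume.
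\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the results}

Let $\Omega\subset\mathbb{P}^n$, $n\geq2$, be a properly convex open set with Hilbert metric $d$, and let $\Gamma$ be a discrete group of projective transformations preserving it. Throughout the paper the orbifold $M=\Omega/\Gamma$ has finite volume, the compact case being the main one. Its \emph{entropy} is
$$
\delta=\varlimsup_{R\to\infty}\frac1R\log\#\big(\Gamma.o\cap B(o,R)\big),\qquad o\in\Omega .
$$

For compact strictly convex $M$, Crampon \cite{crampon} obtained the bound $\delta\leq n-1$, which Tholozan \cite{tholozan} extended to all convex sets. Crampon asked for a bound in the other direction. Nie \cite{nie} found families of reflection groups in dimensions $2$, $3$ and $4$ along which $\Omega$ tends to a simplex and $\delta$ tends to $0$. Many more such families are now known on surfaces \cite{nie2,zhang}. So a lower bound has to involve the geometry of $M$. One also wants to know whether degenerating to a simplex is the only way to lose entropy.

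We answer both questions in all dimensions. The affine sphere asymptotic to the cone over $\Omega$ endows $M$ with a canonical Riemannian metric, the \emph{Blaschke metric}. It is hyperbolic for an ellipsoid and flat for a simplex. Write $\Rm$ for its curvature tensor.

\begin{theorem}\label{thm1}
For every $p>0$ there is a constant $C$, depending only on $n$ and $p$, such that
$$
\frac1{\vol(M)}\int_M|\Rm|^p\leq C\,\delta^2 .
$$
In particular, $\delta$ is at least $c_n$ times the square root of the mean absolute scalar curvature, where $c_n>0$ depends only on $n$.
\end{theorem}

Here $\vol$ may be either the Hilbert or the Blaschke volume, since the two are uniformly comparable.

The Blaschke metric has non-positive Ricci curvature \cite{calabi}. For closed surfaces and $p=1$, Theorem \ref{thm1} therefore amounts to Katok's inequality between entropy, area and Euler characteristic \cite{katok}. That argument relies on uniformization and the Gauss--Bonnet formula. In higher dimensions, Ballmann and Wojtkowski \cite{bw} bound the mean of $|\Rm|^{1/2}$ by the first power of the entropy, for metrics of non-positive sectional curvature. We assume nothing about sectional curvature. For Hilbert metrics, $\delta^n\vol(M)$ is bounded below by topological invariants of $M$: see \cite{abc} when $M$ admits a hyperbolic structure, and \cite{gromov,tamburelli} for the simplicial volume.

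To say what small entropy means for the shape of $\Omega$, we measure its distance from a simplex. Put $N=n+1$. Let $\cC\subset\R^N$ be an open convex cone over $\Omega$ and $\cC^*$ its open dual cone, with projectivization $\Omega^*$. Let $x\mapsto x^*$ be Vinberg's map $\cC\to\cC^*$, recalled in Section \ref{section_pre}.

\begin{definition}
A \emph{$t$-frame} at $\xi\in\cC^*$ consists of vectors $v_1,\dots,v_N\in\oC$ and covectors $\eta_1,\dots,\eta_N\in\oD$ such that
$$
\xi(v_i)=\eta_i(v_i)=1,\qquad \eta_j(v_i)\leq t\quad(i\neq j).
$$
The \emph{defect} $\kappa(x)$ of $x\in\Omega$ is the infimum of the $t$ for which there is a $t$-frame at $x^*$.
\end{definition}

The defect is a projective invariant of $(\Omega,x)$ with values in $[0,1]$. When it is less than a small $t$, the set $\Omega$ lies between two simplices which, seen from $x$, differ by $O(t)$.

\begin{theorem}\label{thm2}
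(1) For every $p>0$ we have $\int_M\kappa^p\leq C_{n,p}\,\delta^2\vol(M)$.

(2) For every $r\geq1$ we have $\vol\{x\in M\mid\kappa(x)>e^{-r}\}\leq C_n\,r\delta\vol(M)$.
\end{theorem}

This gives a converse to Nie's theorem, in which even the topology may vary.

\begin{corollary}\label{converse}
Let $M_k=\Omega_k/\Gamma_k$ have dimension $n$ and entropy $\delta_k\to0$. Let $r_k\to\infty$ with $r_k\delta_k\to0$. Then for all $x$ outside a proportion $o(1)$ of $M_k$, the ball $B(x,r_k)$ lies in an open simplex contained in $\Omega_k$, and the Hilbert metrics of this simplex and of $\Omega_k$ differ by $o(1)$ on the ball.
\end{corollary}

\begin{proposition}\label{sharp}
For every $n\geq 2$, the exponent $2$ in Theorem \ref{thm1} with $p=1$ cannot be increased.
\end{proposition}

For $n\geq3$ our examples are products. We do not decide whether strictly convex closed manifolds of arbitrarily small entropy exist in every dimension.

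Both theorems come from an inequality valid in any Hilbert geometry, with no group acting. Write $N_R(A)$ for the open $R$-neighborhood of $A$. Part (1) says that the points of definite defect expand at least as fast as a subspace of codimension two.

\begin{theorem}\label{thm3}
Let $\Omega\subset\mathbb{P}^n$ be any properly convex open set, $A\subset\Omega$ an open subset and $R>0$.

(1) If $\kappa>\varepsilon>0$ on $A$, then $\vol N_R(A)\geq c_{n,\varepsilon}\,R^2\vol(A)$.

(2) If $\kappa>e^{-r}$ on $A$, with $r\geq1$, then $\vol N_R(A)\geq c_n\,(R/r)\vol(A)$.
\end{theorem}

From now on, a \emph{simplex in $\Omega$} is the convex hull of $N$ projectively independent points of $\Omega$. The next result reduces Theorem \ref{thm3} to an estimate on a single simplex.

\begin{proposition}\label{cover}
There is a constant $C=C_n$ such that, for every open set $U\subset\Omega$ and every $R\geq1$,
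$$
\vol(U)\leq C\,\frac{\vol N_{CR}(U)}{R^n}\,\sup_\sigma\vol(\sigma\cap U),
$$
where $\sigma$ ranges over the simplices in $\Omega$ of diameter at most $CR$.
\end{proposition}

One would like $\{\kappa>\varepsilon\}$ to have volume $O(R^{n-2})$ in each such simplex, but this is false. The domain $\{u>0,\ v>-\sqrt u\}$ is invariant under $(u,v)\mapsto(\lambda^2u,\lambda v)$, and triangles approximating the positive quadrant contain long strips on which $\kappa$ is bounded below. Our key lemma says that the estimate holds on a well-chosen subset, provided that $\Omega$ and its dual are used together.

\begin{lemma}\label{main}
For every $\varepsilon>0$ there are constants $\rho,C\geq1$, depending only on $n$ and $\varepsilon$, such that every $\Omega$ admits subsets $W\subset\Omega$ and $W'\subset\Omega^*$ with the following properties.

(1) If $\kappa(x)>\varepsilon$, then $x\in N_\rho(W)$ or $x^*\in N_\rho(W')$.

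(2) If $R\geq 1$ and $\sigma$ is a simplex in $\Omega$ of diameter at most $R$, then
$$
\vol\big(\sigma\cap N_{1/\rho}(W)\big)\leq CR^{n-2}.
$$
The same holds for $W'$ and simplices in $\Omega^*$.
\end{lemma}

Section \ref{section_pre} collects facts on convex cones and frames. Section \ref{section_simplices} proves Proposition \ref{cover} and sets up coordinates on a simplex. Section \ref{section_metric} derives the remaining results from Lemma \ref{main}, whose proof occupies Section \ref{section_proof}.

\section{Preliminaries}\label{section_pre}

Constants $C$, and those implied by $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $n$ unless we say otherwise. We use the same letter for a point of $\Omega$ and for a lift of it to $\cC$.

Write $x\leq y$ if $y-x\in\oC$, and similarly for covectors. With $\lambda(x,y)=\inf\{t\mid x\leq ty\}$, the Hilbert metric is
$$
d(x,y)=\tfrac12\log\big(\lambda(x,y)\lambda(y,x)\big).
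$$
Its balls are convex. Applied to $\Omega^*$, the formula says that the oscillation of $\log(\xi/\xi')$ on $\oC\setminus\{0\}$ is twice the distance from $\xi$ to $\xi'$.

The characteristic function of $\cC$ and Vinberg's map are
$$
\varphi(x)=\int_{\cC^*}e^{-\xi(x)}\,d\xi,\qquad x^*=-D\log\varphi(x).
$$
The map $x\mapsto x^*$ is a diffeomorphism $\cC\to\cC^*$, homogeneous of degree $-1$, with $x^*(x)=N$ \cite{vinberg}. The measure $\varphi(x)\,dx$ is invariant under dilations. We take for $\vol$ its quotient on $\Omega$ by the measure $dt/t$ on rays.

Pointed cones $(\cC,x)$ carry the Hausdorff topology. When cones converge, so do their duals, and their characteristic functions converge smoothly on compact sets.

\begin{theorem*}[Benz\'ecri \cite{benzecri}]
$\mathrm{GL}_N\R$ acts properly and cocompactly on the space of pointed proper open convex cones.
\end{theorem*}

The following are standard consequences.
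\begin{itemize}
\item[(B1)] $\vol$ is uniformly comparable to the Hilbert volume. The volume of a ball of radius $r$ lies between two positive constants depending on $n$ and $r$.
\item[(B2)] The map $\Omega\to\Omega^*$, $x\mapsto x^*$, is uniformly bi-Lipschitz, and so distorts volume by a bounded factor.
\item[(B3)] If $v\in\oC$ and $x^*(v)=1$, then $v\leq Cx$.
\end{itemize}

There is a unique smooth strictly convex function $u_\cC$ on $\cC$ which solves $\det D^2u=e^{2u}$ and tends to $+\infty$ at the boundary. It decreases when $\cC$ increases \cite{chengyau,hildebrand}. Up to a constant factor, the Blaschke metric is the restriction of $D^2u_\cC$ to a level set, and $(\cC,D^2u_\cC)$ is the Riemannian product of this level set with a line. Every jet of $u_\cC$ at $x$ depends continuously on $(\cC,x)$ \cite{bh}. Hence $|\Rm|\leq C$, and the Blaschke volume is comparable to $\vol$. For the positive orthant $\mathcal O$ we have $u_{\mathcal O}=-\sum\log x_i$ and the metric is flat.

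\begin{lemma}\label{frames}
(1) In a $t$-frame at $\xi$ with $t\leq1/2N$, the $v_i$ form a basis and $\eta_j\leq2\xi$.

(2) $\kappa(x)\leq e^{Cd(x,y)}\kappa(y)$.

(3) If $(\cC_\nu,x_\nu)\to(\cC,x)$, then $\kappa(x_\nu)\to0$ if and only if $\cC$ is simplicial.

(4) For small $t$, the change of basis between two $t$-frames at the same $\xi$ is a permutation matrix plus $O(t)$.

(5) If $r$ is large and $\kappa(x)<e^{-r}$, then $B(x,r/5)$ lies in an open simplex contained in $\Omega$, whose Hilbert metric differs from $d$ by $O(e^{-r/2})$ on this ball. Moreover $\vol B(x,L)\lesssim L^n$ for $1\leq L\leq r/5$.

(6) $|\Rm|\lesssim\kappa^{1/2}$.
\end{lemma}

\begin{proof}
(1) The matrix $(\eta_j(v_i))$ is $I+E$, where $E$ is non-negative with row and column sums at most $1/2$. It is thus invertible, and $\xi=\sum\lambda_j\eta_j$ with $\lambda_i=1-\sum_j\lambda_jE_{ji}$. This equation gives in turn $|\lambda_i|\leq2$, $\lambda_i\geq0$, $\lambda_i\leq1$ and $\lambda_i\geq1/2$.

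(2) Rescaling the $v_i$ and $\eta_j$ turns a $t$-frame at $\xi$ into an $e^{2\ell}t$-frame at any $\xi'$ within distance $\ell$. Now use (B2).

(3) A simplicial cone has a $0$-frame, which can be approximated in $\cC_\nu$. Conversely, if $\kappa(x_\nu)\to0$, then the frames are bounded by (1) and subconverge to a $0$-frame. In that case $\oC$ contains the cone spanned by the $v_i$ and is contained in $\bigcap\{\eta_j\geq0\}$, which is the same cone.

(4) Let $m$ be the matrix of the $v_i'$ in the basis $(v_j)$. Its columns have sum $1$. By (1), $0\leq\eta_j(v_i')\leq2$, so $m$ is bounded and its entries are at least $-O(t)$. The same holds for $m^{-1}$. Hence $m=P+O(t)$ and $m^{-1}=Q+O(t)$ with $P$ and $Q$ column-stochastic. Since $\sum_jQ_{ij}P_{ji}=1-O(t)$, each row of $Q$ has an entry $1-O(t)$. These entries lie in distinct columns, which proves the claim.

For (5) and (6), take a $t$-frame at $x^*$ with $t$ small, and use the coordinates $x_i$ of the basis $(v_i)$. Then
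$$
\mathcal O\subset\cC\subset\mathcal O':=\textstyle\bigcap\{\eta_j>0\}=g\mathcal O,\qquad g=I+O(t).
$$
By (1) and (B3) we have $\eta_j(x)\asymp1$. So $x$ lies in a fixed compact subset of $\mathcal O$.

(5) Take $t=e^{-r}$. The ball $B(x,r/5)$ lies in the corresponding ball of $\mathcal O'$. On the latter the ratios $\eta_i/\eta_j$ are $O(e^{2r/5})$, hence $x_j/\eta_j=1+O(e^{-r/2})$. Thus the ball lies in $\mathcal O$, and on it the Hilbert metrics of $\mathcal O$ and $\mathcal O'$ differ by $O(e^{-r/2})$. The metric $d$ lies between them. The volume bound follows from $\varphi_\cC\leq\varphi_{\mathcal O}$, because a simplex is isometric to a normed space.

(6) By monotonicity, $u_\cC-u_{\mathcal O}=O(t)$ on a fixed neighborhood of that compact set. This difference is bounded in $C^8$, so by interpolation it is $O(t^{1/2})$ in $C^4$. Hence $|\Rm|(x)\lesssim t^{1/2}$. Where $\kappa$ is not small, use $|\Rm|\leq C$.
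\end{proof}

\section{Volume of simplices}\label{section_simplices}

The proof of Proposition \ref{cover} follows Gromov's method of mapping a space to the nerve of a covering \cite{gromov}. To get constants which do not depend on the volume growth of $\Omega$, we import the covering from a symmetric space.

\begin{theorem*}[Lang, Schlichenmaier \cite{ls}]
A homogeneous Hadamard manifold has finite Nagata dimension. That is, there are $c$ and $m$ such that, for every $s>0$, it has a covering by sets of diameter at most $cs$ in which any set of diameter at most $s$ meets at most $m$ members.
\end{theorem*}

\begin{proof}[Proof of Proposition \ref{cover}]
For $x\in\cC$, let $\|\cdot\|_x$ be the norm with unit ball $\{v\mid -x\leq v\leq x\}$. Then $\sup_v\|v\|_y/\|v\|_x=\lambda(x,y)$. Send $x$ to the homothety class of the John ellipsoid of this unit ball, which is a point of $\mathrm{SL}_N\R/\mathrm{SO}_N$. Measure the distance between two such classes by the oscillation of the logarithm of the ratio of their norms. This metric is bi-Lipschitz to the Riemannian one, and its pull-back to $\Omega$ differs from $2d$ by at most $\log N$.

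Pulling back a covering, we obtain non-empty sets $U_\alpha$ of diameter $O(R)$ which cover $\Omega$, such that each ball of radius $2R$ meets $O(1)$ of them. Choose smooth functions with values in $[0,1]$, equal to $1$ on $U_\alpha$, supported in $N_R(U_\alpha)$ and with differential $O(1/R)$. Dividing by their sum gives a partition of unity $(p_\alpha)$ of bounded multiplicity with $|dp_\alpha|\lesssim1/R$.

Let $K$ be the nerve of the supports. It is a locally finite complex of bounded dimension, and $p=(p_\alpha):\Omega\to K$ is proper. Each point of $\Omega$ has a neighborhood mapped into a single closed simplex. Pick $y_\alpha\in\cC$ over a point of $U_\alpha$ and define
$$
L:K\to\Omega,\qquad L\big((t_\alpha)\big)=\big[\textstyle\sum t_\alpha y_\alpha\big].
$$
Since balls are convex, $L$ maps each simplex to a set of diameter $O(R)$, and $L\circ p$ moves points by $O(R)$. So $L\circ p$ is properly homotopic to the identity.

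Let $\omega=f\vol$, where $f$ is smooth, compactly supported in $U$, and $0\leq f\leq1$. The form $L^*\omega$ is closed and vanishes on all but finitely many simplices. Let $c(\alpha_0,\dots,\alpha_n)$ be its integral over an oriented $n$-simplex of $K$. This is zero if the $y_{\alpha_i}$ are dependent, and in all cases $|c|\leq\sup_\sigma\vol(\sigma\cap U)$.

By the simplicial de Rham theorem, $L^*\omega$ is cohomologous to the Whitney form
$$
\omega'=n!\sum_{\alpha_0<\dots<\alpha_n}c(\alpha_0,\dots,\alpha_n)\sum_i(-1)^it_{\alpha_i}\,dt_{\alpha_0}\wedge\dots\wedge\widehat{dt_{\alpha_i}}\wedge\dots\wedge dt_{\alpha_n}.
$$
The homotopy operator acts simplex by simplex \cite{dupont}, so the primitive of the difference has compact support. Therefore
$$
\int_\Omega\omega=\int_\Omega p^*L^*\omega=\int_\Omega p^*\omega'.
$$
The form $p^*\omega'$ is supported in $N_{CR}(U)$, and its density is $O(R^{-n}\max|c|)$. We conclude by letting $f$ increase to $1_U$.
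\end{proof}

Now fix a simplex $\sigma$ in $\Omega$ of diameter at most $R$, with $R\geq1$. Lift its vertices to $y_1,\dots,y_N\in\cC$ so that some element of $\cC^*$ equals $1$ on all of them. An interior point of $\sigma$ is $z=\sum e^{a_k}y_k$, where $a\in\R^N/\R(1,\dots,1)$. In these coordinates
\begin{equation}\label{density}
\vol=J\,da,\qquad J=|\det(y_1,\dots,y_N)|\,\varphi(z)\,e^{a_1+\dots+a_N}\leq1.
\end{equation}
The inequality holds because $\cC^*$ lies in the dual of the cone over $\sigma$. Logarithmic coordinates are also used in \cite{tamburelli}, to bound the volume of simplices in a fixed irreducible divisible set.

For any $z\in\cC$ we put
$$
b_k(z)=\log z^*(y_k),\qquad
E_j(z)=\min_{\eta\in\oD\setminus\{0\}}\ \max_{k\neq j}\ \frac{\eta(y_k)\,e^{-b_k(z)}}{\eta(y_j)\,e^{-b_j(z)}}.
$$
So $E_j(z)$ is small when, seen from $z$, the facet opposite to $y_j$ nearly supports $\Omega$. We have $|b_k-b_l|\leq2R$. By (B2), the functions $b_k-b_l$ and $\log E_j$ are uniformly Lipschitz on $\Omega$. Using the vectors $e^{-b_k(z)}y_k$ in a frame shows that $\kappa\leq\max_jE_j$. Taking $\eta=z'^*$ gives
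\begin{equation}\label{compare}
\log E_j(z)\leq\max_{k\neq j}(\Delta_k-\Delta_j),\qquad\Delta=b(z')-b(z).
\end{equation}

For $z$ in the interior of $\sigma$, the numbers $\theta_k=e^{a_k+b_k(z)}$ are positive with sum $N$. We call $z$ \emph{central} if all of them are at least a constant $\theta_0=\theta_0(n)$, which is fixed in the next lemma. At central points $a=-b+O(1)$, and in particular $a_k-a_l=O(R)$.

\begin{lemma}\label{central}
For a suitable $\theta_0$, the volume of any Borel set $Y\subset\sigma$ is at most $C$ times the volume of the set of central points in $N_C(Y)$.
\end{lemma}

\begin{proof}
Let $x\in\sigma$ and $v_k=y_k/x^*(y_k)$, and put $D=\varphi(x)|\det(v_1,\dots,v_N)|$.

Consider the lifts $z$ of points of $\sigma\cap B(x,1)$ with $N\leq x^*(z)\leq2N$. Their coordinates in the basis $(v_k)$ lie in $[0,2N]$, and $\varphi(z)\asymp\varphi(x)$. Hence $\vol(\sigma\cap B(x,1))\lesssim D$.

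Next consider the points $z=x+\sum t_kv_k$ with $t_k\in[1,2]$. By (B3) they satisfy $x\leq z\leq Cx$. So they project into $B(x,C)$, and $\varphi(z)\asymp\varphi(x)$. By (B2) we also have $\theta_k(z)\geq z^*(v_k)\gtrsim1$, so they are central if $\theta_0$ is small. Their projection has volume $\gtrsim D$.

Now sum over a maximal $1$-separated subset of $Y$. By (B1) the balls $B(x,C)$ have bounded overlap.
\end{proof}

\begin{lemma}\label{first}
We have $\vol(\sigma)\lesssim R^n$, and $\vol\{z\in\sigma\mid\kappa(z)>e^{-r}\}\lesssim rR^{n-1}$ for $r\geq1$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{central} and (\ref{density}). For the second, Lemmas \ref{central} and \ref{frames}(2) reduce us to the central points with $E_j>e^{-r-C}$, for a fixed $j$. If two such points differ only in the coordinate $a_j$, then by (\ref{compare}) they differ by at most $r+O(1)$. The other $n-1$ coordinates are $O(R)$, and $J\leq1$.
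\end{proof}

\section{Entropy and curvature}\label{section_metric}

In this section we take Lemma \ref{main} for granted.

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $A$ is bounded. Both assertions are trivial for bounded $R$, so it suffices to prove them for $R\geq1$ with $N_{CR}(A)$ in place of $N_R(A)$. Part (2) then follows from Proposition \ref{cover} and Lemma \ref{first}.

For (1), we allow constants to depend on $\varepsilon$. Put $W_0=W\cap N_\rho(A)$ and $U=N_{1/\rho}(W_0)$. Using (B1) and a maximal $2/\rho$-separated subset of $W_0$, we get $\vol N_\rho(W_0)\lesssim\vol(U)$. Proposition \ref{cover} and Lemma \ref{main}(2) now give
$$
\vol\big(A\cap N_\rho(W)\big)\lesssim\vol(U)\lesssim R^{-2}\vol N_{CR}(A).
$$
Apply the same argument in $\Omega^*$ to $W'$ and the image of $A$. By (B2), it gives the same bound for $\{x\in A\mid x^*\in N_\rho(W')\}$. These two sets cover $A$.
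\end{proof}

\begin{lemma}\label{weight}
Let $S\subset\Omega$ be open and $\Gamma$-invariant. Suppose that every open $A\subset S$ satisfies $\vol(A)\leq KR^{-k}\vol N_R(A)$ for all $R>0$. Then
$$
\vol(S/\Gamma)\leq eK(2\delta)^k\vol(M).
$$
\end{lemma}

\begin{proof}
For $s>\delta$, put
$$
w(x)=e^{-sd(x,o)}\Big/\sum_{\gamma\in\Gamma}e^{-sd(\gamma x,o)}.
$$
Then $\sum_\gamma w(\gamma x)=1$, and $\log w$ is $2s$-Lipschitz. With $R=1/2s$, the $R$-neighborhood of $\{w>t\}$ lies in $\{w>t/e\}$. Hence
\begin{align*}
\vol(S/\Gamma)=\int_Sw&=\int_0^\infty\vol\big(S\cap\{w>t\}\big)\,dt\\
&\leq K(2s)^k\int_0^\infty\vol\{w>t/e\}\,dt=eK(2s)^k\vol(M).\qedhere
\end{align*}
\end{proof}

To pass from the sets $\{\kappa>\varepsilon\}$ to the integral of $\kappa^p$, we show that a small defect is always dominated by a much larger one nearby.

\begin{lemma}\label{gain}
For every integer $T\geq1$ there is $t_0=t_0(n,T)>0$ such that, if $\kappa<t\leq t_0$ on $B(x,CT)$, then $\kappa(x)\leq CTe^{-T}t$. The constant $C$ does not depend on $T$.
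\end{lemma}

\begin{proof}
We write $O_T$ when the implied constant depends on $T$. Take the vectors of a $t$-frame at $x^*$ as the standard basis $e_1,\dots,e_N$. For $s\in\mathbb Z^N$ with $\max|s_k|\leq T$, put $\xi_s=\sum e^{s_k}e_k^*$. If $t_0$ is small, then $\cC^*$ is close to the orthant, so $\xi_s$ lies in $\cC^*$ within distance $T+1$ of $x^*=\xi_0$. By (B2) and the hypothesis, there is a $t$-frame at $\xi_s$.

After rescaling, the standard basis belongs to an $O_T(t)$-frame at $\xi_s$. By Lemma \ref{frames}(4), we can renumber and rescale the vectors of the $t$-frame at $\xi_s$ so that they are the columns $v_i^s$ of a matrix $g^s=I+O_T(t)$. Note that $\xi_s(v_i^s)\asymp e^{s_i}$.

If $s'-s=\pm e_k$, then the frame at $\xi_{s'}$ rescales to an $O(t)$-frame at $\xi_s$. So, again by Lemma \ref{frames}(4), the $(j,i)$-entry of $(g^s)^{-1}g^{s'}$ is $O(te^{s_i-s_j})$ for $i\neq j$. Thus
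$$
g^{s'}_{ji}-g^s_{ji}=O(te^{s_i-s_j})+O_T(t^2).
$$
We have $s_i-s_j\leq-T$ along the lattice path of length $2T$ from $-Te_i$ through $-Te_i+Te_j$ to $Te_j$. For small $t_0$ we deduce
\begin{equation}\label{drift}
g^{-Te_i}_{ji}-g^{Te_j}_{ji}=O(Te^{-T}t).
\end{equation}

Let $v_i=v_i^{-Te_i}$. Let $\eta_j$ be the $j$-th covector of the frame at $\xi_{Te_j}$, scaled to equal $1$ on $v_j^{Te_j}$. Then $\eta_j(v_i^{Te_j})=O(te^{-T})$ for $i\neq j$, and $\eta_j=e_j^*+O_T(t)$. Since $v_i-v_i^{Te_j}=O_T(t)$, it follows from (\ref{drift}) that $\eta_j(v_i)=O(Te^{-T}t)$. Finally, $x^*(v_i)$ and $\eta_i(v_i)$ are $1+O_T(t)$. So these vectors and covectors rescale to the desired frame at $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (2) follows from Theorem \ref{thm3}(2) and Lemma \ref{weight}.

For (1), we allow constants to depend on $p$. Given $T$, put $L=CT+1$ with $C$ as in Lemma \ref{gain}, and let $G=\{\kappa\leq\varepsilon\}$. If $\varepsilon=\varepsilon(n,T)$ is small, then Lemmas \ref{gain} and \ref{frames}(2),(5) show that every $x\in G$ satisfies
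$$
\kappa(x)^p\lesssim T^pe^{-pT}\int_{B(x,L)}\kappa^p,\qquad\vol B(x,2L)\lesssim T^n.
$$
The second bound implies that $\vol(G\cap B(y,L))\lesssim T^n$ for all $y\in\Omega$. Integrating the first bound over $G/\Gamma$ and exchanging the two variables, we obtain
$$
\int_{G/\Gamma}\kappa^p\leq CT^{n+p}e^{-pT}\int_M\kappa^p.
$$
Fix $T$ so that the factor on the right is at most $1/2$. Since $\kappa\leq1$, we get
$$
\int_M\kappa^p\leq2\vol\{x\in M\mid\kappa(x)>\varepsilon\}.
$$
By Theorem \ref{thm3}(1) and Lemma \ref{weight}, this is $O(\delta^2\vol(M))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{converse}]
The theorem follows from Lemma \ref{frames}(6) and Theorem \ref{thm2}(1) with exponent $p/2$. The corollary follows from Lemma \ref{frames}(5) and Theorem \ref{thm2}(2) with $r=5r_k+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Take Nie's family $\Omega_t$ for the $(4,4,4)$ triangle group $\Gamma$. The proof of \cite[Theorem 1]{nie} gives $\delta_t\leq C/m_t$, where $m_t\to\infty$ is the length of the shortest side of the fundamental triangle. The matrix defining the reflections is circulant, so all three sides have length $m_t$. By Lemma \ref{first}, the triangle has area $O(m_t^2)$. The Gauss--Bonnet formula then shows that the mean of $|\Rm|$ is $\gtrsim m_t^{-2}\gtrsim\delta_t^2$. This settles the case $n=2$.

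For $n\geq3$, take the cone $\cC_t\times\R_+^{n-2}$, acted upon by $\Gamma\times\mathbb Z^{n-2}$. Projection to $\Omega_t$ does not increase distances, and $\mathbb Z^{n-2}$ contributes a polynomial factor to the orbit count. So the entropy is at most $\delta_t$. The function $u$ of a product cone is the sum of those of its factors. Hence the mean of $|\Rm|$ changes only by a factor depending on $n$.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{section_proof}

Consider first $n=2$. As a point moves along a line towards a vertex of a triangle $\sigma$, the points of definite defect carry only a bounded amount of the density $J$. So we need to confine them to a bounded range of such lines. This is automatic where two sides of $\sigma$ fail to support $\Omega$. But a square is covered by two triangles, each with only one such side. To decide which of the two should account for the defect, we compare them with an auxiliary flag. For any flag, this works either in $\Omega$ or in $\Omega^*$.

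We now treat the general case, with the notation of Section \ref{section_simplices}. A \emph{$k$-line} in $\sigma$ is a curve along which only $a_k$ varies. For $z=\sum e^{a_k}y_k$, equip $\cC^*$ with the probability measure $e^{-\xi(z)}d\xi/\varphi(z)$. The random variable $\xi(e^{a_k}y_k)$ has mean $\theta_k$. Denote its variance by $\tau_k$.

By Pr\'ekopa's theorem this variable has a log-concave density $g$ on $\R_+$. It follows that
\begin{equation}\label{variance}
\tau_k\leq\theta_k^2,\quad\mbox{with equality only for an exponential law.}
\end{equation}
Indeed, suppose that $g$ differs from the exponential density $g_0$ with the same mean. Then $\{g>g_0\}$ is an interval. Its end points $\alpha,\beta$ are finite because the means agree, and $\int(u-\alpha)(u-\beta)(g-g_0)\,du<0$.

Put $\psi_k=|1-\theta_k|+(\theta_k^2-\tau_k)$. The following lemma is a quantitative form of Benz\'ecri's result on conical faces \cite{benzecri}.

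\begin{lemma}\label{lines}
(1) On every $k$-line, $\int\psi_kJ\,da_k\leq5N+2$.

(2) For every $\varepsilon>0$ there is $\varepsilon'=\varepsilon'(n,\varepsilon)>0$ with the following property. If $\kappa(z)\geq\varepsilon$ and $i\neq j$, then $\psi_k(z)\geq\varepsilon'$ for some $k\notin\{i,j\}$.
\end{lemma}

\begin{proof}
(1) We drop the index $k$ and differentiate with respect to $a_k$:
$$
J'=(1-\theta)J,\qquad\theta'=\theta-\tau\geq\theta(1-\theta).
$$
Once $\theta$ reaches $1$, it stays at least $1$. So $J$ is unimodal, and $\int|1-\theta|J\leq2$ by (\ref{density}). Furthermore
$$
(\theta J)'=(\theta^2-\tau)J+2\theta(1-\theta)J.
$$
As $0\leq\theta\leq N$, this gives $\int(\theta^2-\tau)J\leq N+4N$.

(2) Suppose not. Benz\'ecri's theorem and Lemma \ref{frames}(3) then provide a non-simplicial pointed cone $(\cC,z)$ and $N-2$ vectors $w_k\in\oC$, limits of the $e^{a_k}y_k$. They satisfy $\sum w_k\leq z$, and each $\xi(w_k)$ has mean and variance $1$. By (\ref{variance}) its density is $e^{-t}$.

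Fix one of them, $w=w_k$. The mean of $e^{\xi(w)}$ is infinite, so $z-w\in\partial\cC$. Choose $\eta=\eta_k\in\oD$ with $\eta(z)=\eta(w)=1$, and put $K_t=\{\xi\in\cC^*\mid\xi(w)=t\}$. The form of the density means that $\int_{K_t}e^{-\xi(z-w)}$ does not depend on $t>0$. For $s<t$, translation by $(t-s)\eta$ maps $K_s$ into $K_t$ and preserves the integrand. These sets are convex and relatively open, so the map is onto. Letting $s\to0$, we find that $\xi\mapsto\xi-\xi(w)\eta$ preserves $\oD$. Dually, $\zeta\mapsto\zeta-\eta(\zeta)w$ preserves $\oC$.

For $l\neq k$, the inequality $w_k+w_l\leq z$ forces $\eta_k(w_l)=0$. Composing the $N-2$ projections, we see that $\oC$ is the direct sum of the rays $\R_+w_k$ and a two-dimensional cone. Hence it is simplicial, a contradiction.
\end{proof}

Fix a complete flag $F=(F_1\subset\dots\subset F_N=\R^N)$. For $|I|=m$, let $P_I$ be the Pl\"ucker coordinates of $F_m$ in the basis $(y_k)$. In the basis $(e^{-b_k(z)}y_k)$ they become
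$$
P_I(z)=P_I\prod_{k\in I}e^{b_k(z)}.
$$
We say that $\sigma$ is \emph{$\rho$-pinned} at $z\in\Omega$ if one of the following holds.
\begin{itemize}
\item[(a)] There are $i\neq j$ with $E_i(z)\geq e^{-\rho}$ and $E_j(z)\geq e^{-\rho}$.
\item[(b)] There are sets $I,I'$ with $I\setminus I'=\{i\}$ and $I'\setminus I=\{j\}$, such that $P_I$ and $P_{I'}$ are non-zero and $\big|\log|P_I(z)/P_{I'}(z)|\big|\leq\rho$.
\end{itemize}
Condition (b) says that $b_i-b_j$ lies within $\rho$ of one of $O(1)$ numbers determined by $\sigma$ and $F$. If $\sigma$ is $\rho$-pinned at $z$, then it is $(\rho+Cd(z,z'))$-pinned at $z'$.

\begin{lemma}\label{second}
The set of $z\in\sigma$ such that $\kappa(z)\geq e^{-\rho}$ and $\sigma$ is $\rho$-pinned at $z$ has volume at most $C_{n,\rho}R^{n-2}$.
\end{lemma}

\begin{proof}
Constants may depend on $\rho$. After increasing $\rho$, Lemma \ref{central} lets us consider only central points. Split them into $O(1)$ sets $Y$ according to the pair $(i,j)$, the condition (a) or (b) that it satisfies, the sets $I,I'$ in case (b), and an index $k\notin\{i,j\}$ with $\psi_k\geq\varepsilon'$. By Lemma \ref{lines}(1), it suffices to show that the $k$-lines meeting $Y$ have measure $O(R^{n-2})$.

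We parametrize $k$-lines by $a_i-a_j$ and the $n-2$ numbers
$$
a_l-\tfrac12(a_i+a_j),\qquad l\notin\{i,j,k\}.
$$
The latter are $O(R)$ on $Y$. We claim that, once they are fixed, $a_i-a_j$ ranges over a set of diameter $O(1)$. In case (b) this is clear, since $a=-b+O(1)$.

In case (a), take $z,z'\in Y$ for which these $n-2$ numbers agree, and put $\Delta=b(z')-b(z)$. Rescaling the lifts, and exchanging $z$ and $z'$ if necessary, we may assume that $\Delta_i=-\Delta_j=t\geq0$. Then $\Delta_l=O(1)$ for $l\notin\{i,j,k\}$. If $\Delta_k\leq0$, then (\ref{compare}) gives $\log E_i(z)\leq-t+O(1)$. If $\Delta_k\geq0$, then (\ref{compare}) with the two points exchanged gives $\log E_j(z')\leq-t+O(1)$. In both cases $t=O(1)$, as claimed.
\end{proof}

It remains to find points at which every nearby simplex is pinned. Limits of unpinned simplices have the following form. An \emph{$F$-cap} of $\cC$ is the closed cone spanned by a basis $v_1,\dots,v_N\in\oC$ such that $F_m=\Span(v_1,\dots,v_m)$ for every $m$, and such that at most one element of the dual basis $(v_j^*)$ lies outside $\oD$. Let $F^\perp$ be the flag of annihilators of $F$.

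\begin{lemma}\label{caps}
If $\cC$ is covered by $F$-caps and $\cC^*$ has an $F^\perp$-cap, then $\cC$ is simplicial.
\end{lemma}

\begin{proof}
The dual cap provides $\eta_1,\dots,\eta_N\in\oD$ such that $F_m$ is the common kernel of $\eta_1,\dots,\eta_{N-m}$. Thus $\cC$ lies between two simplicial cones which share the flag $F$, as in the study of polytopes in \cite{vernicos,fp}. It follows that $\cC_m=\oC\cap F_m$ is a face of $\oC$ of dimension $m$.

Suppose that $\cC$ is not simplicial, and let $m$ be the least index for which $\cC_m$ is not simplicial. Consider an $F$-cap. Since it is not all of $\oC$, there is exactly one $i$ with $v_i^*\notin\oD$. On $F_m$, the covector $v_m^*$ is a positive multiple of $\eta_{N-m+1}$, so it is non-negative on $\cC_m$. If $i\geq m$, then $v_1^*,\dots,v_{m-1}^*$ would be non-negative on $\cC_m$ as well, and $\cC_m$ would be spanned by $v_1,\dots,v_m$. Hence $i<m$.

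The ray of $v_i$ is extreme in $\oC$, because it is cut out by the supporting covectors $v_j^*$, $j\neq i$. So it is one of the $m-1$ extreme rays of the simplicial cone $\cC_{m-1}$.

The image of $\oC$ in $\R^N/\R v_i$ is the simplicial cone spanned by the images of the other $v_j$. The preimages of its extreme rays are the two-dimensional faces $\oC\cap\Span(v_i,v_j)$. Each of them is spanned by $v_i$ and another extreme vector $\hat v_j$ of $\oC$. Let $\hat\sigma$ be the cone spanned by $v_i$ and the $\hat v_j$. It contains the cap and depends only on the ray of $v_i$. Exactly one of its generators, namely $\hat v_m$, lies in $F_m\setminus F_{m-1}$.

There are only finitely many such cones $\hat\sigma$. They cover $\cC$, hence $\oC$, and so $\oC$ is polyhedral. As $\cC_m$ is not simplicial, it has at least two extreme rays outside its facet $\cC_{m-1}$. The vertices of a polytope lying outside a facet span a connected subgraph. So two of these rays span a two-dimensional face $G$ of $\oC$, and $G\setminus\{0\}\subset F_m\setminus F_{m-1}$.

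A relative interior point of $G$ lies in some $\hat\sigma$. Since $G$ is a face, this point is a combination of those generators of $\hat\sigma$ which lie in $G$. It is thus a multiple of the extreme vector $\hat v_m$, which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Choose any flag $F$. For $\rho\geq1$, let $W_\rho$ be the set of $z\in\Omega$ such that $\kappa(z)\geq e^{-\rho}$ and every simplex in $\Omega$ meeting $B(z,1/\rho)$ is $\rho$-pinned at $z$. Define $W'_\rho\subset\Omega^*$ in the same way from $\cC^*$ and $F^\perp$.

At each point of $\sigma\cap N_{1/\rho}(W_\rho)$, the simplex $\sigma$ is $(\rho+C)$-pinned and $\kappa\geq e^{-\rho-C}$. So property (2) follows from Lemma \ref{second}, for any $\rho$. We must show that property (1) holds for some $\rho=\rho(n,\varepsilon)$.

If not, there are counterexamples $(\cC^\nu,x^\nu,F^\nu)$ with $\rho_\nu\to\infty$. By Benz\'ecri's theorem we may assume that they converge to some $(\cC,x,F)$. By Lemma \ref{frames}(3), $\cC$ is not simplicial. We show that every $z\in\cC$ lies in an $F$-cap.

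For large $\nu$, the point $z$ is within $\rho_\nu$ of $x^\nu$, so $z\notin W_{\rho_\nu}$. Its defect in $\cC^\nu$ is bounded below, by Lemma \ref{frames}(3). Hence there is a simplex $\sigma^\nu$ which is not $\rho_\nu$-pinned at $z$ and which contains a point $z^\nu$, with $z^\nu\to z$.

Let $\xi^\nu$ be the image of $z$ under Vinberg's map of $\cC^\nu$, so that $\xi^\nu\to z^*$. Lift the vertices of $\sigma^\nu$ to vectors $v_k^\nu$ with $\xi^\nu(v_k^\nu)=1$. These are bounded. Since (a) fails, after passing to a subsequence there is an index $i$ with the following property: for each $j\neq i$, some $\eta_j^\nu$ in the closed dual cone of $\cC^\nu$ satisfies
$$
\eta_j^\nu(v_j^\nu)=1,\qquad 0\leq\eta_j^\nu(v_k^\nu)\leq e^{-\rho_\nu}\quad(k\neq j).
$$
As $z^\nu\in\sigma^\nu$, we have $\eta_j^\nu(z^\nu)\leq\xi^\nu(z^\nu)$. Because $z$ is an interior point of $\cC$, the $\eta_j^\nu$ are bounded too.

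Pass to limits $v_k\in\oC$ and $\eta_j\in\oD$. The values of the $\eta_j$ and of $z^*$ on the $v_k$ form an invertible matrix. So $(v_k)$ is a basis, $v_j^*=\eta_j\in\oD$ for $j\neq i$, and $z$ lies in the cone spanned by the $v_k$.

Since (b) fails, no $F_m$ has two non-zero Pl\"ucker coordinates in the basis $(v_k)$ whose index sets differ by one exchange. By the basis exchange property, each $F_m$ has only one non-zero coordinate. It is therefore spanned by some of the $v_k$. After renumbering, the $v_k$ span an $F$-cap containing $z$.

The same argument, applied to the dual cones and the sets $W'_{\rho_\nu}$, shows that $\cC^*$ is covered by $F^\perp$-caps. By Lemma \ref{caps}, $\cC$ is simplicial. This contradiction proves the lemma.
\end{proof}

\end{document}
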